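# Singular Fano contact varieties and nilpotent orbits

Claude

*Autonomous unpublished manuscript*

## Introduction

A *contact variety* [S] is a normal complex projective variety $M$ of dimension $2n+1$ with rational singularities, together with a line bundle $L$ and a form $\theta\in H^0(M_{\rm reg},\Omega^1\otimes L)$ such that $\theta\wedge(d\theta)^n$ vanishes nowhere on $M_{\rm reg}$. One then has $K_M\cong L^{-n-1}$, and $M$ is called *Fano* when $L$ is ample. We write $G$ for the identity component of the group of contact automorphisms. Its Lie algebra is $\mathfrak g=H^0(M,L)$, so $L$ defines a rational map $\varphi_L:M\dashrightarrow\mathbf P(\mathfrak g^*)$.

Examples come from nonzero nilpotent orbits $\mathcal O$ of semi-simple Lie algebras: one normalizes $\overline{\mathbf P\mathcal O}$ in a connected finite étale covering of $\mathbf P\mathcal O$. We say that these varieties are of *nilpotent type*. The only smooth ones are the minimal orbits $\mathbf P\mathcal O_{\min}$ of simple Lie algebras.

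Beauville [B1] proved that a *smooth* Fano contact variety is a minimal orbit under two hypotheses:

(H1) $\varphi_L$ is generically finite;

(H2) $G$ is reductive.

Torus actions later gave further cases ([B-W], [O-R-S-W]). In 2026 both hypotheses were removed for smooth $M$ in [OAI]; see also [H-L-W] and the account [Fu]. That proof uses the smoothness of $M$ along the lines through a general point. For singular $M$, the closest results I know are Namikawa's theorem [N], which assumes that $\bigoplus_kH^0(M,L^k)$ is generated in degree 1, and Śmiech's classification in dimension 3 [S].

We allow arbitrary singularities within the above definition, remove (H2), and weaken (H1):

**Theorem 0.1.** *For a Fano contact variety $M$, the following conditions are equivalent:*

(i) *$\mathfrak g$ is semi-simple, and $\varphi_L$ is a finite morphism onto the closure of a nilpotent orbit $\mathbf P\mathcal O\subset\mathbf P(\mathfrak g)$, étale over $\mathbf P\mathcal O$; in particular $M$ is of nilpotent type;*

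(ii) *$G$ has a dense orbit in $M$;*

(iii) *$\dim\varphi_L(M)\ge\dim M-5$, with the convention $\dim\varnothing=-1$;*

(iv) *$G$ has finitely many closed orbits in $M$;*

(v) *some contact vector field on $M$ has a zero locus of dimension $\le2$;*

(vi) *the Poisson bracket on $\bigoplus_kH^0(M,L^k)^G$ has rank $\le4$.*

Condition (vi) is explained in (4.1). It holds for coisotropic actions, and whenever $G$ has rank $\ge n-1$. For smooth $M$, condition (i) is the situation classified in [B1].

One would like to prove that *every Fano contact variety is of nilpotent type*. I have not been able to do this. The method reduces it to the existence of sections:

**Theorem 0.2.** a) *Assume that every ample line bundle on a variety of Fano type has a nonzero section. Then every Fano contact variety is of nilpotent type.*

b) *If there are Fano contact varieties not of nilpotent type, those of smallest dimension satisfy $h^0(M,L)\le3$.*

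The assumption in a) is a special case of the effective non-vanishing conjecture of Ambro and Kawamata ([A], [Kaw]).

Here is the plan. It suffices to show that $L$ is globally generated (§1). The base ideal of $|L|$ is closed under the Poisson bracket, and the main observation is that such an ideal has log canonical threshold at most $n+1$ (§2). This is small enough for sections of $L$ to extend from log canonical centres. If $L$ has base points, we obtain a subvariety on which $L$ has no sections and a maximal torus acts trivially (§3). For $G$ reductive, each of (ii)–(vi) excludes such a subvariety (§4). In §5 we deduce from recent work of Xu–Zhuang and Odaka that $G$ is always reductive. Their results are used only there, and [OAI] is not used.

Studying base loci through log canonical centres is a classical method; see [A] and [Kaw]. The extension of sections from extremal fixed components and the passage to fixed loci of subtori are adapted from [B-W]. As I recall, Śmiech has also linked effective non-vanishing to the smooth classification problem.

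## 1. The symplectic cone

(1.1) Let $M$ be a Fano contact variety. Its singularities are rational and Gorenstein, hence canonical. Put
$$R=\bigoplus_{k\ge0}H^0(M,L^k),\qquad Y=\operatorname{Spec}R.$$
The complement $Y^\times$ of the vertex is the principal $\mathbf C^*$-bundle attached to $L^{-1}$. For a closed subvariety $F\subset M$, we denote by $\widehat F\subset Y$ the cone over $F$.

The variety $Y$ is klt ([Ko], Lemma 3.1), and $\omega=d\theta$ is a symplectic form of weight 1 on $Y_{\rm reg}$ ([B1], Lemma 1.4). A form on the smooth locus of a klt variety has a functorial pull-back under any morphism from a smooth variety ([Ke], Thm. 5.2). In particular $Y$ is a symplectic variety in the sense of [B2].

By normality $R$ is a Poisson algebra, with $\{R_i,R_j\}\subset R_{i+j-1}$. The group $G$ is the identity component of the group of graded automorphisms of $R$ preserving $\omega$, so it is a linear algebraic group. Its Lie algebra consists of the Hamiltonian fields $X_f$ with $f\in R_1$; we choose signs so that $\theta(X_f)=f$. The inclusion $R_1\subset R$ defines the moment map $\mu:Y\to\mathfrak g^*$, which induces $\varphi_L$. At a smooth point $y$, the rank of $d\mu$ is $\dim G\cdot y$ ([B1], §1).

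(1.2) By [Kal], $Y$ is a finite union of symplectic leaves. Each leaf $\Sigma$ is smooth, connected, locally closed, and stable under $G\times\mathbf C^*$. The normalization of $\overline\Sigma$ is a symplectic variety. We still write $\omega$ for the form on $\Sigma$.

Fix a maximal torus $T\subset G$, and let $A$ be a closed subgroup of $T$. For a leaf $\Sigma\ne\{0\}$, the fixed locus $\Sigma^A$ is a symplectic submanifold. We call *piece of $Y^A$* the closure $Y'$ of a connected component $Y'_\circ$ of some $\Sigma^A$. A piece is stable under $\mathbf C^*$ and under the identity component of the centralizer of $A$.

For $f\in R^A$, the field $X_f$ is tangent to $Y'_\circ$, and restricts to the Hamiltonian field of $f|_{Y'_\circ}$. Thus the surjection $R^A\to\mathbf C[Y']$ is a homomorphism of Poisson algebras.

(1.3) A function $z$ has *weight* $\chi$ if $z(t\cdot y)=\chi(t)z(y)$ for $t\in T$. Choose nonzero generators $z_i$ of $R$, of degrees $k_i>0$ and weights $\chi_i$. When a torus fixes a point of $M$, it acts on the fibre of $Y^\times$ by a character, which we call the weight of that point.

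For a piece $Y'$ and a cocharacter $\lambda$ of $T$, put
$$p(Y',\lambda)=\max\{\chi_i(\lambda)/k_i\ :\ z_i|_{Y'}\ne0\}.$$
If $m$ is a general point of $\mathbf P(Y')\subset M$, then $\lim_{t\to\infty}\lambda(t)m$ is a $\lambda$-fixed point of weight $p(Y',\lambda)$. Hence *this number is an integer*. This uses the hypothesis that $L$ is a line bundle.

**Lemma 1.4.** *If $\lambda$ acts nontrivially on the piece $Y'$, then $p(Y',\lambda)>0$.*

*Proof*: Let $h\in R_1$ be the Hamiltonian of $\lambda$. At a $\lambda$-fixed point $y\in Y^\times$, the differential of $h$ along the leaf is zero. Evaluating it on the Euler field gives $h(y)=0$. Also $h(0)=0$.

Suppose $p(Y',\lambda)\le0$. Then every point of $Y'$ tends to a fixed point under $\lambda(t)$ as $t\to\infty$. Since $h$ is invariant, it vanishes on $Y'$. So $X_h$ vanishes on $Y'_\circ$, a contradiction. ∎

**Proposition 1.5.** *If $L$ is globally generated, condition* (i) *of Theorem 0.1 holds.*

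*Proof*: The maps $\varphi_L$ and $\mu$ are finite. Let $f$ belong to an abelian ideal of $\mathfrak g$, and let $m\in M_{\rm reg}$. Since $(\operatorname{ad}f)^2=0$, the image under $\varphi_L$ of the curve $t\mapsto\exp(tf)\cdot m$ has the form $t\mapsto[\xi+t\xi']$. By finiteness of $\varphi_L$, the curve extends to a morphism $c:\mathbf P^1\to M$, with $\deg c^*L\le1$.

By (1.1), $c^*\theta$ is a regular section of $\Omega^1_{\mathbf P^1}\otimes c^*L$. This bundle has negative degree, so $c^*\theta=0$. At $t=0$ this gives $f(m)=0$. Hence $f=0$, and $\mathfrak g$ is semi-simple.

Since $d\mu$ is generically injective, $G$ has a dense orbit in $Y$. Its image $\mathcal O$ is stable under homotheties, hence nilpotent ([B1], 2.4). Every orbit in $\mu^{-1}(\mathcal O)$ has dimension $\dim Y$, so there is only one, and it is a finite étale covering of $\mathcal O$. ∎

Conversely, $L$ is globally generated on a variety of nilpotent type. So nilpotent type, global generation and condition (i) are equivalent.

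## 2. Involutive ideals

(2.1) Let $S$ be a klt variety. For a prime divisor $E$ over $S$, let $a(E)$ be its log discrepancy. The *log canonical threshold* of a nonzero proper ideal sheaf $\mathfrak a$ is
$$\operatorname{lct}(\mathfrak a)=\min_E\ a(E)/\operatorname{ord}_E(\mathfrak a).$$
It is a positive rational number, unchanged by smooth surjective pull-back. When $S$ is symplectic, we say that $\mathfrak a$ is *involutive* if $\{\mathfrak a,\mathfrak a\}\subset\mathfrak a$.

**Proposition 2.2.** *Let $S$ be a symplectic variety of dimension $2N$, and $\mathfrak a$ a nonzero proper involutive ideal. Then $\operatorname{lct}(\mathfrak a)\le N$.*

*Proof*: We may assume that $S$ is affine. Let $\mathfrak m\supset\mathfrak a$ be a maximal ideal and $j\ge2$ an integer. Put
$$\mathfrak c=\mathfrak a+\mathfrak m^j,\qquad \mathfrak c'=\mathfrak a+\mathfrak m^{j-1}.$$
The Leibniz rule gives $\{\mathfrak c,\mathfrak c\}\subset\mathfrak c'$.

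Let $E$ be an exceptional prime divisor on the normalized blow-up of $\mathfrak c$. Put $v=\operatorname{ord}_E$ and $d=v(\mathfrak c)>0$. We have $v(\mathfrak a)\ge d$ and $v(\mathfrak m)\ge d/j$, hence
$$v(\mathfrak c')\ge d(1-1/j).$$

Since $\mathfrak c$ is $\mathfrak m$-primary, a system of generators of $\mathfrak c$ defines a finite morphism from $E$ to a projective space. We can therefore choose $x_1,\dots,x_{2N}\in\mathfrak c$, all of order $d$, such that the ratios $x_i/x_1$ $(i\ge2)$ are algebraically independent on $E$. At a general point of $E$, these ratios and an equation of $E$ form a system of local coordinates. It follows that
$$dx_1\wedge\dots\wedge dx_{2N}=x_1^{2N-1}\,dx_1\wedge d(x_2/x_1)\wedge\dots\wedge d(x_{2N}/x_1)$$
vanishes along $E$ to order exactly $2Nd-1$.

Up to a nonzero constant, this form is also equal to $\operatorname{Pf}(\{x_i,x_k\})\,\omega^N$. The Pfaffian belongs to $(\mathfrak c')^N$. The form $\omega^N$ generates $K_S$, so it has order $a(E)-1$ along $E$. Comparing orders, we get
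$$a(E)\le2Nd-Nd(1-1/j)=Nd(1+1/j)\le N(1+1/j)\,v(\mathfrak a).$$
Thus $\operatorname{lct}(\mathfrak a)\le N(1+1/j)$ for every $j$. ∎

The bound is attained by the ideal of a Lagrangian submanifold of a symplectic manifold.

## 3. The base locus

(3.1) A normal projective variety $W$ is *of Fano type* if there is an effective $\mathbf Q$-divisor $\Delta$ such that $(W,\Delta)$ is klt and $-(K_W+\Delta)$ is ample. Such a variety has rational singularities, and its nef line bundles have no higher cohomology. We use three further results.

(3.1.*a*) Let $(M,D)$ be a projective log canonical pair, $W$ a log canonical centre, and $L$ a line bundle with $L-(K_M+D)$ ample. Then $H^0(M,L)\to H^0(W,L)$ is surjective ([F], Thm. 2.2).

(3.1.*b*) A minimal log canonical centre $W$ is normal, and $(K_M+D)|_W\sim_{\mathbf Q}K_W+\Delta$ for some klt pair $(W,\Delta)$ ([F-G], Thm. 4.1).

(3.1.*c*) A projective GIT quotient of a variety of Fano type by a reductive group is of Fano type [B-G-L-M].

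Let $\operatorname{Bs}\subset M$ be the base locus of $|L|$. In this section $G$ is not assumed reductive.

**Proposition 3.2.** *If $\operatorname{Bs}$ is not empty, it contains a $G$-stable closed subvariety $W$ of Fano type with $H^0(W,L)=0$.*

*Proof*: If $\mathfrak g=0$, take $W=M$. Otherwise let $\mathfrak b$ be the base ideal and $c=\operatorname{lct}(\mathfrak b)$. Choose a closed orbit $Z\subset\operatorname{Bs}$, with ideal $I$, and put $\mathfrak a=\mathfrak b+I^2$.

We check that the pull-back of $\mathfrak a$ to $Y^\times$ is involutive, keeping the same letters for the pulled-back ideals. The ideal $\mathfrak b$ is generated by the Lie algebra $\mathfrak g$, so $\{\mathfrak b,\mathfrak b\}\subset\mathfrak b$. The ideal $I$ is $G$-stable, so $\{\mathfrak g,I^2\}\subset I^2$, and therefore $\{\mathfrak b,I^2\}\subset\mathfrak b+I^2$. Finally $\{I^2,I^2\}\subset I^2$ by the Leibniz rule.

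By Prop. 2.2, there is a prime divisor $E$ over $M$, with centre contained in $Z$, such that
$$a(E)\le(n+1)\operatorname{ord}_E(\mathfrak a)\le(n+1)\operatorname{ord}_E(\mathfrak b).\tag{$*$}$$
In particular $c\le n+1$.

Take an integer $q>c$ and general members $D_1,\dots,D_q$ of $|L|$, and put $D=\frac cq\sum D_i$. Bertini's theorem on a log resolution of $\mathfrak b$ shows that $(M,D)$ is log canonical. It also shows that the log canonical centres are the centres of the divisors $E'$ with $a(E')=c\operatorname{ord}_{E'}(\mathfrak b)$. These centres lie in $\operatorname{Bs}$. They form a nonempty finite set permuted by the connected group $G$, so each of them is $G$-stable.

The divisor $L-(K_M+D)\sim_{\mathbf Q}(n+2-c)L$ is ample. By (3.1.*a*), the restriction map $H^0(M,L)\to H^0(W,L)$ is surjective for every centre $W$. It is also zero, because $W\subset\operatorname{Bs}$. Hence $H^0(W,L)=0$.

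Suppose $c=n+1$. By $(*)$, the centre of $E$ is then a log canonical centre. Being $G$-stable, it equals $Z$. But $Z$ is a rational homogeneous variety, on which every ample line bundle has sections. This contradiction shows that $c<n+1$.

Thus $-(K_M+D)$ is ample, and a minimal centre $W$ is of Fano type by (3.1.*b*). ∎

**Proposition 3.3.** *If $\operatorname{Bs}$ is not empty, it contains a closed subvariety $F$ of Fano type, fixed pointwise by $T$, with $H^0(F,L)=0$ and $\dim F\ge3$. If $G$ is reductive and $B\supset T$ is a Borel subgroup, we can take $F$ fixed pointwise by $B$.*

*Proof*: Let $W$ be as in Prop. 3.2. Choose generators of $R_W=\bigoplus_kH^0(W,L^k)$, of degrees $l_i>0$ and weights $\psi_i$. Choose a cocharacter $\lambda$ which separates the distinct values of $\psi_i/l_i$, and let $\chi$ be the value for which $\chi(\lambda)$ is largest.

The functions of degree $k$ and weight $k\chi$, for $k\ge0$, span a subring $R_F$ of $R_W$. It is the ring of invariants of a torus, hence a normal domain. The remaining weight spaces span an ideal, so $R_F$ is also a quotient of $R_W$. Thus $F=\operatorname{Proj}R_F$ is both a GIT quotient of $W$ and a closed subvariety of $W$. It is of Fano type by (3.1.*c*), and it consists of fixed points of weight $\chi$.

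The complement of the vertex in $\operatorname{Spec}R_F$ is the $\mathbf C^*$-bundle attached to $L^{-1}|_F$. By normality, $H^0(F,L)$ is the degree 1 part of $R_F$. This is contained in $H^0(W,L)$, so it is zero.

Consequently $F$ is neither a point nor $\mathbf P^1$. If $F$ were a surface, then, since $-K_F$ is big, the Riemann–Roch theorem would give
$$h^0(F,L)=1+\tfrac12L\cdot(L-K_F)>0.$$
Hence $\dim F\ge3$.

If $G$ is reductive, take $\lambda$ strictly dominant for $B$. A point of $\operatorname{Spec}R_F$ defines in each $H^0(W,L^k)^*$ a vector of weight $k\chi$, and no weight of that representation is larger on $\lambda$. This vector is therefore fixed by the unipotent radical of $B$. So $B$ fixes $F$ pointwise. ∎

**Corollary 3.4.** *If $\dim M^T\le2$, then $M$ is of nilpotent type.* ∎

Propositions 3.2 and 1.5 also prove Theorem 0.2 a).

## 4. The reductive case

(4.1) In this section $G$ is reductive. The *rank* of a Poisson algebra of functions on an irreducible variety is the generic rank of the matrix $(\{f,f'\})$, where $f$ and $f'$ run through the algebra. Let $\rho$ be the rank of $R^G$; it is even. Since the differentials of invariants vanish on the tangent spaces to the orbits, (1.1) gives
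$$\rho\le\dim Y-\dim\mu(Y)=\dim M-\dim\varphi_L(M).\tag{4.1.a}$$
The general $T$-orbit in $Y$ is isotropic of dimension $\dim T$, so we also have $\rho\le2(n+1-\dim T)$.

Let $A\subset T$ be a subtorus, $C$ its centralizer in $G$, and $Y'$ a piece of $Y^A$. By Luna's theorem [Lu], the morphism $Y^A/\!/C\to Y/\!/G$ is finite. Hence $\mathbf C[Y']^C$ is finite over the image of $R^G$, and the differentials of these two algebras span the same space at a general point of $Y'$. By (1.2),
$$\operatorname{rank}\mathbf C[Y']^C\le\rho.\tag{4.1.b}$$
For $A=T$, the group $C=T$ acts trivially on $Y'$, and we obtain
$$\dim Y^T\le\rho.\tag{4.1.c}$$

**Lemma 4.2.** *Let $A$ have codimension 1 in $T$, and let $Y'$ be a piece of $Y^A$ on which $T$ acts nontrivially. Then $\dim Y'\le\rho+2$ if $C=T$, and $\dim Y'\le\rho+4$ otherwise.*

*Proof*: Suppose $C=T$. Lemma 1.4, applied to a cocharacter and to its inverse, shows that the general orbit of $T/A$ is closed. The Hamiltonian fields of the invariants therefore span a hyperplane in the tangent space at a general point. So the invariants have rank $\dim Y'-2$, and we apply (4.1.b).

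Otherwise $C=A\cdot H$, where $H$ is $SL_2$ or $PGL_2$, with Lie algebra $\mathfrak h$. We distinguish two cases.

Assume first that $H$ has a closed orbit of dimension 3 in $Y'$. Then $Y'/\!/H$ has dimension $\dim Y'-3$. At a general point $y$, the Hamiltonian fields of the invariants span the orthogonal of $\mathfrak h\cdot y$. The form induced on $\mathfrak h\cdot y$ is, up to sign, $(f,f')\mapsto\langle\mu(y),[f,f']\rangle$. It is nonzero, since $\mathfrak h$ does not vanish identically on $Y'$, so its kernel is a line. The invariants thus have rank $\dim Y'-4$, and we apply (4.1.b) again.

Assume now that there is no such orbit. Let $\lambda$ be a nontrivial cocharacter of $T\cap H$. Let $Y^+\subset Y'$ be the closed set of points $y$ for which $\lim_{t\to0}\lambda(t)y$ exists. The Hilbert–Mumford criterion gives $Y'=H\cdot Y^+$. As $Y^+$ is stable under a Borel subgroup of $H$, it has a component $V$ of codimension $\le1$ with $H\cdot V$ dense. Then $V_\circ=V_{\rm reg}\cap Y'_\circ$ is not empty, and $\omega|_{V_\circ}$ has rank $\ge\dim Y'-2$.

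Let $\Sigma$ be the leaf containing $Y'_\circ$, and $\widetilde\Sigma$ the normalization of its closure. The map $(t,y)\mapsto\lambda(t)y$ extends to a morphism $\mathbf C\times V_\circ\to\overline\Sigma$, which lifts to a morphism $u:\mathbf C\times V_\circ\to\widetilde\Sigma$. By (1.1), $u^*\omega$ is regular. Its restriction to $\{t\}\times V_\circ$ equals $\omega|_{V_\circ}$ for $t\ne0$, hence also for $t=0$.

Now $u(\{0\}\times V_\circ)$ lies above $Y^T$, so it has dimension $\le\rho$ by (4.1.c). By functoriality of the pull-back, $\omega|_{V_\circ}$ has rank $\le\rho$. Therefore $\dim Y'\le\rho+2$. ∎

**Lemma 4.3.** *Let $F\subset\operatorname{Bs}$ be an irreducible closed subvariety consisting of $T$-fixed points of weight $\chi\ne0$. Then $\dim F\le\rho/2$.*

*Proof*: Let $A$ be the identity component of $\operatorname{Ker}\chi$, and $y$ a general point of $\widehat F$. There is a piece $Y'$ of $Y^A$ such that $\widehat F\subset Y'$ and $y\in Y'_\circ$.

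An element $t\in T$ preserves $\omega$, and acts on $\widehat F$ as the homothety of ratio $\chi(t)$. Since $\omega$ has weight 1, the space $T_y\widehat F$ is isotropic. If $C=T$, Lemma 4.2 gives $\dim F+1\le\rho/2+1$.

Suppose $C=A\cdot H$. The roots of $H$ are proportional to $\chi$, so the maximal torus of $H$ acts nontrivially on the line through $y$. As $H$ has no characters, it does not fix the image $m$ of $y$ in $M$. Hence some root vector $f\in\mathfrak h$ has a nonzero value in $T_mM$. This value has nonzero $T$-weight, so it is not tangent to $F$, and $X_f(y)\notin T_y\widehat F$.

On the other hand $f$ vanishes on $\widehat F$, because $F\subset\operatorname{Bs}$. So $X_f(y)$ is orthogonal to $T_y\widehat F$. Together they span an isotropic subspace of $T_yY'$ of dimension $\dim F+2$. By Lemma 4.2, this is at most $\rho/2+2$. ∎

**Proposition 4.4.** *Assume that $G$ is reductive, and let $B$ be a Borel subgroup. If $\dim M^B\le2$ or $\rho\le4$, then $L$ is globally generated.*

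*Proof*: Suppose that $L$ has base points, and take $F$ as in Prop. 3.3. Since $\dim F\ge3$, the first hypothesis cannot hold.

Suppose $\rho\le4$. By Lemma 4.3 the weight of $F$ is zero. By (4.1.c), $F$ has dimension 3 and $\widehat F$ is a piece of $Y^T$.

By (1.2), $\widehat F$ carries a Poisson bivector of weight $-1$ which is generically nondegenerate. Its exterior square gives a nonzero section of $-K_F-2L$. Therefore
$$h^0(K_F+L)=0,\qquad h^0(K_F+2L)\le1.$$
Let $P(k)=\chi(F,L^k)$. By Serre duality and the Kawamata–Viehweg theorem,
$$P(1)=h^0(F,L),\qquad P(0)=1,\qquad P(-1)=0,\qquad P(-2)\ge-1.$$
Since $P(1)-3P(0)+3P(-1)-P(-2)=L^3\cdot F$, we find $h^0(F,L)\ge L^3\cdot F+2$. This contradicts $H^0(F,L)=0$. ∎

## 5. The general case

It remains to prove that $G$ is reductive. We compare two symmetries of the weights of $R$. The first comes from the integrality in (1.3), and the second from a hyperkähler metric.

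Let $\mathfrak t_{\mathbf R}$ be the real span of the cocharacters of $T$. For $\lambda\in\mathfrak t_{\mathbf R}$, put $p(\lambda)=\max_i\chi_i(\lambda)/k_i$.

**Lemma 5.1.** *We have $p(-\lambda)=p(\lambda)$.*

*Proof*: By homogeneity and continuity, we may assume that $\lambda$ is a nontrivial cocharacter. By (1.3) and Lemma 1.4, $p=p(\lambda)$ is a positive integer, and there is a point $y\in Y^\times$ with $\lambda(t)y=t^p\cdot y$.

Let $A$ be the image under $\lambda$ of the $p$-th roots of unity, and $Y'$ the piece of $Y^A$ with $y\in Y'_\circ$. By Lemma 1.4, $q=p(Y',-\lambda)$ is positive. By (1.3), some nonzero $y'\in Y'$ satisfies $\lambda(t)y'=t^{-q}\cdot y'$.

The group $A$ fixes $y'$, and $\mathbf C^*$ acts freely on $Y^\times$. So $p$ divides $q$, and $p(-\lambda)\ge q\ge p(\lambda)$. Exchanging $\lambda$ and $-\lambda$ gives equality. ∎

(5.2) The torus $\mathbb T=\mathbf C^*\times T$ is maximal among the tori of automorphisms of $Y$, or of its completion at the vertex, which preserve the line $\mathbf C\omega$. Indeed, a torus containing $\mathbf C^*$ preserves each $R_k$.

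We apply to $\mathbb T$ the results of Xu–Zhuang ([X-Z], Thm. 6.2 and its corollary) and Odaka ([O], Thms. 1.1 and 1.2, and §2). They provide a real cocharacter $\xi$ of $\mathbb T$, for which the $z_i$ have weights $\xi_i>0$ and $\omega$ has weight 2, with the following properties.

(5.2.*a*) The Fano cone $(Y,\xi)$ is K-polystable.

(5.2.*b*) $Y_{\rm reg}$ has a Ricci-flat Kähler cone metric, invariant under the maximal compact subgroup of $\mathbb T$, for which $\omega$ is parallel. If $r$ is the radius function, $r\partial_r$ generates the real flow of $\xi$.

(5.2.*c*) The ratio of $r$ to $\max_i|z_i|^{1/\xi_i}$ lies between two positive constants.

(5.2.*d*) Each annulus $\{a<r<b\}$ has finite volume. It carries smooth functions $\gamma_l$ with values in $[0,1]$, which vanish near the singular locus, tend pointwise to 1, and satisfy $\int|\nabla\gamma_l|^2\to0$.

Since $\omega$ has weight 2, we can write $\xi_i=2k_i+\chi_i(\eta)$ with $\eta\in\mathfrak t_{\mathbf R}$.

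**Lemma 5.3.** *We have $\eta=0$.*

*Proof*: Let $\langle\ ,\ \rangle$ be the metric and $I$ the complex structure. Write $\operatorname{Re}\omega=\langle Q\,\cdot\,,\cdot\rangle$. Then $J=Q(-Q^2)^{-1/2}$ and $K=IJ$ complete $I$ to a hyperkähler structure, which is invariant under the compact part of $T$.

Put $e=r\partial_r$, so that $\nabla e=\mathrm{Id}$. Let $X_\eta$ generate the real flow of $\eta$, and let $X=IX_\eta$ be the corresponding Killing field. The endomorphism $\nabla X$ commutes with $I,J,K$. Since $[e,X]=0$, we have $\nabla_eX=X$.

Consider the function
$$w=r^{-2}\big(\langle Ie,X\rangle+\sqrt{-1}\,\langle Ke,X\rangle\big).$$
It is invariant under dilations, and $\operatorname{Re}w=X_\eta(\log r)$.

The field $U=Je$ is Killing, has norm $r$, and satisfies $U(r)=0$. From $\nabla_Ue=Je$ and $\nabla_UX=JX$ we get
$$U\langle Ie,X\rangle=2\langle Ke,X\rangle,\qquad U\langle Ke,X\rangle=-2\langle Ie,X\rangle.$$
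In other words, $U(w)=-2\sqrt{-1}\,w$.

Take a nonzero smooth function $\psi\ge0$ with compact support in $(a,b)$. Let $\nu$ be the image under $w$ of the finite measure $\psi(r)\,d\mathrm{vol}$. For every smooth compactly supported function $\Phi$ on $\mathbf C$, integration by parts gives
$$\int U(\Phi\circ w)\,\psi(r)\gamma_l\,d\mathrm{vol}=-\int(\Phi\circ w)\,\psi(r)\,U(\gamma_l)\,d\mathrm{vol}.$$
The right-hand side tends to 0 by (5.2.*d*). By dominated convergence on the left, $\nu$ is invariant under rotations. The support of $\nu$ is the closure of the image of $w$, so
$$\sup\operatorname{Re}w=-\inf\operatorname{Re}w.$$

We now compute both sides. On a Kähler cone, $\log r$ is plurisubharmonic, and here it is invariant under the flow of $X$. So for $y\in Y_{\rm reg}$, the function $\ell(s)=\log r(\exp(s\eta)y)$ is convex. Its derivative is $\operatorname{Re}w$ along the orbit. By (5.2.*c*),
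$$\ell(s)=\max_{z_i(y)\ne0}\ s\,\chi_i(\eta)/\xi_i+O(1).$$
Hence the supremum and infimum of $\operatorname{Re}w$ are the largest and smallest of the numbers $\chi_i(\eta)/(2k_i+\chi_i(\eta))$.

Put $p=p(\eta)$. By Lemma 5.1, the extreme values of $\chi_i(\eta)/k_i$ are $p$ and $-p$. We have $p<2$ because $\xi_i>0$. The above equality therefore reads
$$\frac p{2+p}=\frac p{2-p}.$$
So $p=0$. All the $\chi_i(\eta)$ vanish, and $\eta=0$. ∎

**Proposition 5.4.** *The group $G$ is reductive.*

*Proof*: By (5.2.*a*) and Lemma 5.3, the cone $Y$ is K-polystable for its standard $\mathbf C^*$-action. Thus $M$ is K-polystable, and $\operatorname{Aut}(M)$ is reductive [A-B-H-X]. The identity component $\Gamma$ of the group of graded automorphisms of $R$ is an extension of $\operatorname{Aut}^\circ(M)$ by $\mathbf C^*$, so it is reductive too.

Let $\Omega$ be the finite-dimensional space of closed algebraic 2-forms of weight 1 on $Y_{\rm reg}$. For $\sigma\in\Omega$ we have $\sigma^{n+1}=\delta(\sigma)\,\omega^{n+1}$, where $\delta$ is a polynomial function on $\Omega$.

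Assume $\delta(\sigma)\ne0$, and let $\tau\in\Omega$. Denote by $\varepsilon$ the Euler field. The equation $i(v)\sigma=i(\varepsilon)\tau$ defines a vector field $v$ of degree 0 on $Y_{\rm reg}$, hence an element of the Lie algebra of $\Gamma$. Its Lie derivative satisfies $\mathcal L_v\sigma=\mathcal L_\varepsilon\tau=\tau$. So the orbit of $\sigma$ is open.

It follows that the connected affine variety $\{\delta\ne0\}$ is a single $\Gamma$-orbit. By Matsushima's criterion, the stabilizer of $\omega$ is reductive. Its identity component is $G$. ∎

(5.5) *Proof of Theorem 0.1*: Assume (i). Then $M$ has finitely many orbits, which gives (ii) and (iv). A general element of a Cartan subalgebra fixes only finitely many points of the projectivized nilpotent cone, which gives (v).

If (ii) holds, the general orbit in $Y$ has codimension $\le1$, so (iii) holds by (1.1). Condition (iii) implies (vi) by (4.1.a), since $\rho$ is even.

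Let $B$ be a Borel subgroup of $G$. A point of $M^B$ has a closed orbit, and a closed orbit contains exactly one such point. So (iv) implies that $M^B$ is finite. Every element of $\mathfrak g$ lies in a Borel subalgebra, so (v) implies $\dim M^B\le2$.

By Propositions 5.4 and 4.4, each of (iv), (v) and (vi) therefore implies that $L$ is globally generated. Prop. 1.5 then gives (i). ∎

(5.6) *Proof of Theorem 0.2 b)*: Let $M$ be a counterexample of smallest dimension. Take $F$ as in Prop. 3.3, and let $\chi$ be its weight. Suppose $\dim T\ge2$. The identity component $A$ of $\operatorname{Ker}\chi$ is then nontrivial, so the piece $Y'$ of $Y^A$ whose open part $Y'_\circ$ contains the general point of $\widehat F$ is smaller than $Y$.

The Poisson bracket of $\mathbf C[Y']$ extends to the normalization, because derivations do. The form $\omega|_{Y'_\circ}$ extends to any resolution of $Y'$, by (1.1) and (1.2). On the smooth locus of the normalization, the bivector and the form are thus regular and inverse to each other. So the normalization of $Y'$ is a symplectic variety, and it has rational singularities [B2].

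The normalization $M'$ of $\mathbf P(Y')$ is therefore a Fano contact variety. By minimality, $L$ is globally generated on $M'$. Since $F$ is normal and meets the smooth locus of $\mathbf P(Y')$, it lifts to $M'$. This contradicts $H^0(F,L)=0$.

Hence $G$ has rank $\le1$. Being reductive, it has dimension $\le3$. ∎

*Remark* 5.7. Theorem 0.1 fails for orbifold line bundles. Give the surface $xy=z^3$ the grading $\deg(x,y,z)=(1,2,1)$. The form $dx\wedge dz/x$ has weight 1 and the moment map $(x,z)$ is birational, but $\mathfrak g$ is solvable. Here $\mathbf C^*$ does not act freely on the $y$-axis.

*Remark* 5.8. Replacing the constant 5 in (iii) by any function of $\dim M$ tending to infinity would prove that all Fano contact varieties are of nilpotent type. Indeed, multiply $Y$ by the cone over a large variety of nilpotent type. This increases $\dim M$, but changes neither $\dim M-\dim\varphi_L(M)$ nor the existence of base points.
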